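\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mbb}{\mathbb}
\newcommand{\mcal}{\mathcal}
\newcommand{\mscr}{\mathscr}
\newcommand{\mf}{\mathfrak}
\newcommand{\U}{\mathrm U}
\newcommand{\Ub}{\mathrm U^{\mathfrak b}}
\newcommand{\tG}{\widetilde G}
\newcommand{\tL}{\widetilde L}
\newcommand{\tT}{\widetilde T}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inv}{inv}

\title[$\imath$-quantum groups in equivariant K-theory via rigidity]
{$\imath$-quantum groups in equivariant K-theory: a proof by rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fan, Ma and Xiao constructed a homomorphism from the $\imath$-quantum group $\Ub$ to the equivariant K-group of the Steinberg variety of type C, and a second homomorphism which expresses the coideal structure.
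We give short proofs of both results, without checking any relation in K-theory.
We show that a class whose fixed point matrix stays bounded as the torus parameters go to infinity is determined by the limit of that matrix.
For the generators, the limits are the usual operators on tensor space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{$\imath$-quantum groups}
Fix $n,d\geq 1$ and put $N=2n+1$ and $\mbb K=\mbb C(q)$.
The $\imath$-quantum group $\Ub$ belongs to the Satake diagram of type AIII with $2n$ white vertices and involution $i\mapsto N-i$.
It is one of Letzter's coideal subalgebras of $\U_q(\mf{gl}_N)$ \cite{Le99, Le03}.
In particular it acts on the tensor space $(\mbb K^N)^{\otimes d}$.
This action underlies the Schur duality of Bao and Wang \cite{BW18}, and it was realized on isotropic flags over finite fields in \cite{BKLW18}.

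\subsection{K-theoretic realizations}
Ginzburg and Vasserot \cite{GV93, V98} realized quantum affine algebras of type A in the equivariant K-theory of Steinberg varieties.
Fan, Ma and Xiao \cite{FMX22} did the same for $\Ub$, using isotropic flags.
They pass to a faithful polynomial representation and verify the relations there, which takes a long calculation with rational functions.

The construction has since been extended to affine $\imath$-quantum groups by Su and Wang \cite{SW24} for even $N$, by Luo, Su and Xu \cite{LSX26} for odd $N$, and by Luo, Xu and Yang \cite{LXY26} for unequal parameters.
These papers also verify the relations one at a time.
A different route is the isomorphism in \cite{LXY24} between the convolution algebra and an affine $q$-Schur algebra.
That isomorphism is implicit, and it rests on the K-theoretic realization of the affine Hecke algebra.

\subsection{Main results}
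Let $\mcal Z^{\mf c}_d$ be the Steinberg variety of $N$-step isotropic flags for $Sp_{2d}$, and let $\mcal Z^{\mf a}_d$ be that of $N$-step flags for $GL_d$.
We reprove the main theorem of \cite{FMX22}, with the same maps.

\medskip\noindent
{\bf Theorem} (Theorems \ref{thm-a} and \ref{thm-b}).
{\it
\begin{itemize}
\item[(a)] There is an algebra homomorphism
$\Ub\to K^{\mbb C^*\times Sp_{2d}}(\mcal Z^{\mf c}_d)_{\mbb K}$
sending $e_i,f_i,h_a$ to the classes $\mscr E_i,\mscr F_i,\mscr H_a$ of Section \ref{sec-a}.

\item[(b)] Let $d=d_1+d_2$, and let $\alpha=(1,s)$, where $s\in Sp_{2d}$ is semisimple with three distinct eigenvalues $s_1,s_1^{-1},1$ of multiplicities $d_1,d_1,2d_2$.
Restriction to the $s$-fixed locus yields an algebra homomorphism
\[
\mbb C_\alpha\otimes K^{\mbb C^*\times Sp_{2d}}(\mcal Z^{\mf c}_d)\longrightarrow
\mbb C_\alpha\otimes K^{\mbb C^*\times GL_{d_1}}(\mcal Z^{\mf a}_{d_1})\otimes K^{\mbb C^*\times Sp_{2d_2}}(\mcal Z^{\mf c}_{d_2}).
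\]
The same holds with any number of factors of type {\rm A}.
\end{itemize}}
\medskip

The proof also shows that the kernel in (a) is the annihilator of tensor space.

\subsection{The method}
Restriction to torus fixed points turns a class on $\mcal Z^{\mf c}_d$ into an $N^d\times N^d$ matrix of rational functions of $x_1,\dots,x_d$.
The nonzero entries of $\mscr E_i$ and $\mscr F_i$ are products of factors
\begin{equation}\label{omega}
\omega(\beta)=\frac{q\beta-q^{-1}}{\beta-1},\qquad \beta \text{ a root}.
\end{equation}
As $x_d\gg\dots\gg x_1\gg1$, each factor tends to $q$ or $q^{-1}$, and the matrices tend to those of $e_i$ and $f_i$ on tensor space.
So all the relations hold in the limit.

Nothing is lost in this limit.
Every nonzero class has an entry which is a nonzero Laurent polynomial times factors \eqref{omega}, and such a polynomial cannot tend to zero in two opposite directions.
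Thus the proof needs no Hecke algebra, no polynomial representation and no summation identity.

Bounding a Laurent polynomial at infinity is the classical rigidity argument of Atiyah and Hirzebruch \cite{AH70}.
It is a basic tool for K-theoretic stable envelopes \cite{O17}.
The closest uses known to us are by Su, Zhao and Zhong \cite{SZZ17}, who compute the Hecke action on stable bases with it, and by Rim\'anyi, Tarasov and Varchenko \cite{RTV15} for partial flags of type A.
Our contribution is to apply it to the convolution algebra itself, as a way of transporting relations.
The filtration by orbits is standard \cite{CG97, V98}, and the uniform indexing of the generators by $1\le i<N$ appears in \cite{LSX26}.
Part (b) is an instance of the bivariant localization theorem \cite{GV93, CG97}, which is quoted in \cite{FMX22}; here it is read off from the same matrices.

\subsection{Organization}
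Section 2 introduces fixed point matrices and proves rigidity.
Section 3 recalls $\Ub$ and proves both parts of the theorem.
Section 4 notes that the proof of (a) also covers type B.

\section{Fixed point matrices and rigidity}

\subsection{Conventions}
In this section $G$ is a connected complex reductive group with maximal torus $T$, and $\mcal F$ is a finite disjoint union of partial flag varieties of $G$.
Put $\mcal M=T^*\mcal F$ and $\mcal Z=\mcal M\times_{\mcal N}\mcal M$, where $\mcal M\to\mcal N$ is the moment map to the nilpotent cone.
We identify $\mcal F$ with the zero section of $\mcal M$.

For a group $H$ write $\widetilde H=\mbb C^*\times H$.
An element $z\in\mbb C^*$ scales cotangent vectors by $z^{-2}$.
All K-groups and representation rings are complexified, and all functors are derived.
We put $\mbb A=R(\mbb C^*)=\mbb C[q^{\pm1}]$, and a subscript $\mbb K$ means $\otimes_{\mbb A}\mbb K$.
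The convolution $\xi\star\eta=p_{13*}(p_{12}^*\xi\otimes p_{23}^*\eta)$ makes $K^{\tG}(\mcal Z)$ an $R(\tG)$-algebra, whose unit is the structure sheaf of the diagonal.

For an equivariant vector bundle or a representation $E$, set
\[
\lambda(E)=\sum_k(-1)^k\textstyle\bigwedge^kE^*,\qquad
\mu(E)=\lambda(q^{-2}E^*)=\displaystyle\sum_k(-q^2)^k\textstyle\bigwedge^kE .
\]
Both are multiplicative in short exact sequences.
If $y$ is a $\tT$-fixed point of a smooth variety, $\phi|_y\in R(\tT)$ denotes the restriction of a class $\phi$ to $y$.
Besides base change, we use the following standard facts from \cite[Chapter 5]{CG97}.
\begin{itemize}
\item[(K1)] For a closed $H$-stable $Y'\subseteq Y$, the sequence $K^H(Y')\to K^H(Y)\to K^H(Y\setminus Y')\to0$ is exact.
\item[(K2)] For an $H$-equivariant vector bundle $E$ on $H/H'$, restriction to the zero vector over the base point gives $K^H(E)\cong R(H')$.
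\item[(K3)] For a closed embedding $\iota:Y'\to Y$ of smooth $\tT$-varieties and a fixed point $y\in Y'$, we have $(\iota_*\phi)|_y=\phi|_y\,\lambda(T_yY/T_yY')$.
\item[(K4)] If $Y$ is smooth and projective with finitely many $\tT$-fixed points, then $\chi(Y,\phi)=\sum_y\phi|_y/\lambda(T_yY)$.
\end{itemize}

\subsection{The matrix of a class}
The set $\mcal F^T$ is finite.
Let $\mathbf Q$ be the fraction field of $R(\tT)$.
To $\xi\in K^{\tG}(\mcal Z)$ we attach the matrix $m(\xi)$ over $\mathbf Q$ with entries
\begin{equation}\label{matrix}
m(\xi)_{uw}=\frac{\xi|_{(u,w)}}{\mu(T_u\mcal F)\,\lambda(T_w\mcal F)},\qquad u,w\in\mcal F^T .
\end{equation}
Here $\xi$ is pushed forward to $\mcal M\times\mcal M$ before it is restricted.
We extend $m$ linearly to $K^{\tG}(\mcal Z)_{\mbb K}$.

\begin{lemma}\label{lem-mult}
We have $m(\xi\star\eta)=m(\xi)m(\eta)$.
\end{lemma}

\begin{proof}
Fix $u,v\in\mcal F^T$.
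Since $\mcal Z\cap(\{u\}\times\mcal M)=\{u\}\times\mcal F$, the product $\xi|_{\{u\}\times\mcal M}\otimes\eta|_{\mcal M\times\{v\}}$, taken with supports, is a class $\phi\in K^{\tT}(\mcal F)$.
Base change gives $(\xi\star\eta)|_{(u,v)}=\chi(\mcal F,\phi)$.
By (K3), $\phi|_w\,\mu(T_w\mcal F)=\xi|_{(u,w)}\eta|_{(w,v)}$.
Hence (K4) gives
\[
(\xi\star\eta)|_{(u,v)}=\sum_{w}\frac{\xi|_{(u,w)}\,\eta|_{(w,v)}}{\lambda(T_w\mcal F)\,\mu(T_w\mcal F)} .
\]
Divide by $\mu(T_u\mcal F)\lambda(T_v\mcal F)$.
\end{proof}

For $S\subseteq\mcal F\times\mcal F$, let $\mcal Z_S$ be the preimage of $S$ in $\mcal Z$.
If $\mcal O$ is a $G$-orbit, then $\mcal Z_{\mcal O}$ is its conormal bundle, up to a sign in the second factor.
Let $T_{p_1}$ be the relative tangent bundle of the first projection $p_1:\mcal O\to\mcal F$.
Its weights at a $T$-fixed point are roots.

\begin{lemma}\label{lem-entry}
Let $\xi\in K^{\tG}(\mcal Z_{\overline{\mcal O}})$, viewed as a class on $\mcal Z$, and let $\xi^\circ$ be its restriction to $\mcal Z_{\mcal O}$.
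Let $y=(u,w)$ be $T$-fixed.
If $y\notin\overline{\mcal O}$, then $m(\xi)_{uw}=0$.
If $y\in\mcal O$, then
\[
m(\xi)_{uw}=\xi^\circ|_y\prod_\beta(-q\beta)\,\omega(\beta),
\]
where $\beta$ runs over the weights of $T_{p_1}$ at $y$.
\end{lemma}

\begin{proof}
The first claim is clear.
For the second, remove $\mcal Z_{\overline{\mcal O}\setminus\mcal O}$ from $\mcal M\times\mcal M$.
Then $\mcal Z_{\mcal O}$ is a smooth closed subvariety, with normal space
$(T_u\mcal F+T_w\mcal F-T_y\mcal O)+q^{-2}T_y^*\mcal O$ at $y$.
As $T_y\mcal O=T_u\mcal F+T_{p_1}|_y$, (K3) gives
\[
m(\xi)_{uw}=\xi^\circ|_y\,\frac{\mu(T_{p_1}|_y)}{\lambda(T_{p_1}|_y)}
=\xi^\circ|_y\prod_\beta\frac{1-q^2\beta}{1-\beta^{-1}} .
\]
Each factor equals $(-q\beta)\omega(\beta)$.
\end{proof}

In particular $m(1)=1$, so $m$ is an algebra homomorphism.

\subsection{Leading entries}
By the Bruhat decomposition there are finitely many orbits $\mcal O$, and each contains a $T$-fixed point $y$.
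The stabilizer $G_y$ is an intersection of two parabolic subgroups containing $T$, so it is connected with maximal torus $T$.
By (K2), restriction to $y$ is therefore an embedding
\begin{equation}\label{embed}
K^{\tG}(\mcal Z_{\mcal O})\cong R(G_y)\otimes\mbb A\hookrightarrow R(T)\otimes\mbb A .
\end{equation}
For each $\mcal O$, choose an $\mbb A$-basis of $K^{\tG}(\mcal Z_{\mcal O})$, and extend its members to $\mcal Z_{\overline{\mcal O}}$ using (K1).
We call the resulting family of classes on $\mcal Z$ \emph{adapted}.

\begin{prop}\label{prop-lead}
An adapted family is an $\mbb A$-basis of $K^{\tG}(\mcal Z)$.
For every nonzero $\xi\in K^{\tG}(\mcal Z)_{\mbb K}$, some entry of $m(\xi)$ has the form
\begin{equation}\label{lead}
g\prod_\beta\omega(\beta),\qquad 0\neq g\in R(T)\otimes\mbb K,
\end{equation}
where the $\beta$ are roots.
In particular, $m$ is injective.
\end{prop}

\begin{proof}
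Adding the orbits one at a time in order of increasing dimension, we see from (K1) that the family spans.
Now let $\xi$ be a nontrivial $\mbb K$-linear combination of its members.
Among the orbits which occur, take $\mcal O$ of largest dimension, and take a fixed point $(u,w)\in\mcal O$.
This point lies in the closure of no other orbit which occurs.
By Lemma \ref{lem-entry} and \eqref{embed}, the entry $m(\xi)_{uw}$ has the form \eqref{lead}.
This also proves linear independence.
\end{proof}

\subsection{Rigidity}
Write $R(T)=\mbb C[x_1^{\pm1},\dots,x_d^{\pm1}]$, so that $\mathbf Q=\mbb K(x_1,\dots,x_d)$.
Order the Laurent monomials lexicographically, comparing first the exponents of $x_d$, then those of $x_{d-1}$, and so on.
A nonzero $f\in\mathbf Q$ has a leading term $cx^{\mathbf a}$ with $c\in\mbb K^*$, the quotient of the largest terms of its numerator and denominator.

Call $f$ \emph{bounded} if $f=0$ or $x^{\mathbf a}\le1$.
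For bounded $f$, put $\lim f=c$ if the leading term is a constant $c$, and $\lim f=0$ otherwise.
The bounded functions form a $\mbb K$-algebra, and $\lim$ is a homomorphism from it to $\mbb K$.
For a monomial $\beta\ne1$, both $\omega(\beta)$ and its inverse are bounded, and
\begin{equation}\label{limomega}
\lim\omega(\beta)=q\ \text{ if }\beta>1,\qquad \lim\omega(\beta)=q^{-1}\ \text{ if }\beta<1 .
\end{equation}

Let $\mathbf B\subseteq K^{\tG}(\mcal Z)_{\mbb K}$ consist of the classes whose matrices have bounded entries.
By Lemma \ref{lem-mult}, $\mathbf B$ is a subalgebra, and $\overline m(\xi)=\lim m(\xi)$ defines a homomorphism from $\mathbf B$ to matrices over $\mbb K$.

\begin{prop}[Rigidity]\label{prop-rigid}
If the Weyl group of $G$ contains $-1$, then $\overline m$ is injective.
\end{prop}

\begin{proof}
Suppose that $\xi\ne0$ and $\overline m(\xi)=0$.
Choose an entry $m(\xi)_{uw}=g(x)\prod\omega(\beta)$ as in \eqref{lead}.
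Then $g$ is bounded with limit $0$, so every monomial of $g$ is $<1$.

Let $\sigma\in N_G(T)$ act on $T$ by inversion.
Since $\xi$ is $G$-equivariant,
\[
m(\xi)_{\sigma u,\sigma w}=g(x^{-1})\prod\omega(\beta^{-1}).
\]
This entry also has limit $0$, so every monomial of $g$ is $>1$.
Hence $g=0$, a contradiction.
\end{proof}

\section{The coideal subalgebra $\Ub$}

\subsection{The algebra $\Ub$}
For $a\in[1,N]$ and $i\in[1,N-1]$, put
\[
a'=N+1-a,\qquad i^*=N-i,\qquad \langle a,i\rangle=\delta_{a,i}-\delta_{a,i+1}.
\]
We also write $[2]=q+q^{-1}$ and $S(x,y)=x^2y-[2]xyx+yx^2$.

\begin{defn}[\cite{BKLW18, FMX22}]
The $\mbb K$-algebra $\Ub$ has generators $e_i,f_i$ for $i\in[1,n]$ and commuting invertible generators $h_a$ for $a\in[1,n+1]$.
With $k_i=h_ih_{i+1}^{-1}$, the relations are
\begin{gather}
h_ae_ih_a^{-1}=q^{\langle a,i\rangle+\langle a',i\rangle}e_i,\qquad
h_af_ih_a^{-1}=q^{-\langle a,i\rangle-\langle a',i\rangle}f_i,\label{R1}\\
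[e_i,f_j]=\delta_{ij}\frac{k_i-k_i^{-1}}{q-q^{-1}}\qquad\text{if }(i,j)\ne(n,n),\label{R2}\\
[e_i,e_j]=[f_i,f_j]=0\qquad\text{if }|i-j|>1,\label{R3}\\
S(e_i,e_j)=S(f_i,f_j)=0\qquad\text{if }|i-j|=1,\label{R4}\\
\begin{aligned}
S(e_n,f_n)&=-[2]\,e_n(qk_n+q^{-1}k_n^{-1}),\\
S(f_n,e_n)&=-[2]\,(qk_n+q^{-1}k_n^{-1})f_n .
\end{aligned}\label{R5}
\end{gather}
\end{defn}

Let $E_i,F_i,H_a^{\pm1}$ be the usual generators of $\U_q(\mf{gl}_N)$, and put $K_i=H_iH_{i+1}^{-1}$.
The $H_a$ commute, the $E_i$ and the $F_i$ satisfy the quantum Serre relations, and
\[
H_aE_i=q^{\langle a,i\rangle}E_iH_a,\quad H_aF_i=q^{-\langle a,i\rangle}F_iH_a,\quad
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q-q^{-1}} .
\]
For $1\le i<N$, set
\[
X_i=H_{i'}E_i,\qquad Y_i=H_i^{-1}F_{i^*},\qquad B_i=X_i+Y_i .
\]
The next lemma is the known realization of $\Ub$ in $\U_q(\mf{gl}_N)$ \cite{Le03, BW18, BKLW18}, with the Cartan factors that we need.
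Since conventions vary, we include the verification.

\begin{lemma}\label{lem-j}
There is an algebra homomorphism $\jmath:\Ub\to\U_q(\mf{gl}_N)$ with
$e_i\mapsto B_i$, $f_i\mapsto B_{i^*}$ and $h_a\mapsto H_aH_{a'}$.
\end{lemma}

\begin{proof}
Relation \eqref{R1} follows from $\langle a',i^*\rangle=-\langle a,i\rangle$.
The integer $\langle j',i\rangle=-\langle j,i^*\rangle$ is symmetric in $i$ and $j$.
So the power of $q$ produced by moving the $H$'s to the left in a product of $X$'s, or of $Y$'s, does not depend on the order of the factors.
Hence the $X_i$ satisfy the quantum Serre relations, and so do the $Y_i$.
With the Cartan integers $c_{ij}=\langle i,j\rangle+\langle j,i\rangle$, we also have
\[
C_{ij}:=X_iY_j-q^{c_{ij}}Y_jX_i
=\delta_{j,i^*}\,q^{\langle j,i\rangle}\,\frac{K_iK_j^{-1}-K_i^{-1}K_j^{-1}}{q-q^{-1}} .
\]
If $|i-j|>1$, then $[B_i,B_j]=C_{ij}-C_{ji}$.
Since $k_i\mapsto K_iK_{i^*}^{-1}$, this gives \eqref{R2} and \eqref{R3}.

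Let $|i-j|=1$.
As $N$ is odd, $X_iY_i=q^2Y_iX_i$, and expanding gives
\begin{align*}
S(B_i,Y_j)&=(X_iC_{ij}-qC_{ij}X_i)+[2](qY_iC_{ij}-C_{ij}Y_i),\\
S(B_i,X_j)&=-[2](X_iC_{ji}-qC_{ji}X_i)-(qY_iC_{ji}-C_{ji}Y_i).
\end{align*}
Both vanish if $j\ne i^*$, which gives \eqref{R4}.
If $j=i^*$, then $\{i,j\}=\{n,n+1\}$.
Put $\kappa=K_iK_j^{-1}$ and $\gamma=K_i^{-1}K_j^{-1}$.
The terms containing $\gamma$ cancel, because $q\gamma X_i=X_i\gamma$ and $\gamma Y_i=qY_i\gamma$.
Using $\kappa X_i=q^3X_i\kappa$ and $\kappa Y_i=q^3Y_i\kappa$, the other terms add up to
\[
S(B_i,B_j)=-[2]B_i\big(q^{2+\langle j,i\rangle}\kappa+q^{\langle i,j\rangle-1}\kappa^{-1}\big).
\]
For $i=n$ this is the first relation in \eqref{R5}.
For $i=n+1$ it is the second, after moving $B_i$ to the right.
\end{proof}

\subsection{The tensor representation}
The vector representation $\mbb V$ of $\U_q(\mf{gl}_N)$ has a basis $\mathbf e_1,\dots,\mathbf e_N$, with $H_a\mathbf e_b=q^{\delta_{ab}}\mathbf e_b$, $E_i\mathbf e_b=\delta_{b,i+1}\mathbf e_i$ and $F_i\mathbf e_b=\delta_{b,i}\mathbf e_{i+1}$.
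We act on $\mbb V^{\otimes d}$ through the standard coproduct
\[
E_i\mapsto E_i\otimes1+K_i\otimes E_i,\quad
F_i\mapsto F_i\otimes K_i^{-1}+1\otimes F_i,\quad H_a\mapsto H_a\otimes H_a .
\]
For a word $w\in[1,N]^d$, put
\[
|w\rangle=q^{-\inv(w)}\mathbf e_{w_1}\otimes\dots\otimes\mathbf e_{w_d},\qquad
\inv(w)=\#\{r<t\mid w_r>w_t\}.
\]
Raising the $j$-th letter from $i$ to $i+1$ increases $\inv(w)$ by $\#\{t>j\mid w_t=i\}-\#\{t<j\mid w_t=i+1\}$.
Therefore, with $\sgn(0)=0$,
\begin{equation}\label{tensor}
\begin{aligned}
E_i|w\rangle&=\sum_{j:\,w_j=i+1}q^{\sum_{t:\,w_t=i}\sgn(j-t)}\,|w^{j\downarrow}\rangle,\\
F_i|w\rangle&=\sum_{j:\,w_j=i}q^{\sum_{t:\,w_t=i+1}\sgn(t-j)}\,|w^{j\uparrow}\rangle,
\end{aligned}
\end{equation}
where $w^{j\downarrow}$ and $w^{j\uparrow}$ have the $j$-th letter lowered and raised by one.
Let $\rho(b)$ be the matrix of $b\in\U_q(\mf{gl}_N)$ in the basis $|w\rangle$.

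\subsection{Realization in K-theory}\label{sec-a}
From now on $V$ is a symplectic space of dimension $2d$, $G=Sp(V)$, and
\[
\mcal F=\mcal F^{\mf c}_d=\{0=V_0\subseteq V_1\subseteq\dots\subseteq V_N=V\mid V_a^\perp=V_{N-a}\}.
\]
Thus $\mcal Z=\mcal Z^{\mf c}_d$.
Write $v_a=\dim V_a/V_{a-1}$.
For $1\le i<N$, let $\mcal O_i$ consist of the pairs of flags $(V_\bullet,V'_\bullet)$ such that $V'_i$ is a hyperplane of $V_i$ and $V'_a=V_a$ for $a\ne i,i^*$.

The fiber of $p_1:\mcal O_i\to\mcal F$ is the projective space of all hyperplanes of $V_i/V_{i-1}$.
For $i=n+1$ this uses the fact that every line in a symplectic space is isotropic.
So $\mcal O_i$ is a disjoint union of closed orbits.
Let $\mscr B_i\in K^{\tG}(\mcal Z)$ be the pullback to $\mcal Z_{\mcal O_i}$ of
\[
(-q)^{-\operatorname{rk}T_{p_1}}\det T^*_{p_1} .
\]
Put $\mscr E_i=\mscr B_i$ and $\mscr F_i=\mscr B_{i^*}$ for $i\le n$.
Let $\mscr H_a$ be $q^{v_a}$ times the structure sheaf on each component of the diagonal.
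These are the classes used in \cite{FMX22}.

\begin{theorem}\label{thm-a}
There is an algebra homomorphism $\Psi:\Ub\to K^{\tG}(\mcal Z)_{\mbb K}$ with
\[
\Psi(e_i)=\mscr E_i,\qquad\Psi(f_i)=\mscr F_i,\qquad\Psi(h_a^{\pm1})=\mscr H_a^{\pm1}.
\]
Its kernel is the annihilator of $\mbb V^{\otimes d}$.
\end{theorem}

\begin{proof}
Let $J=\{\pm1,\dots,\pm d\}$, and choose a basis $(\epsilon_t)_{t\in J}$ of $V$ with $T$-weights $x_t$, where $x_{-t}=x_t^{-1}$.
In our order on monomials, $x_j/x_t>1$ exactly when $j>t$.
The $T$-fixed flags are indexed by the words $w\in[1,N]^d$: extend $w$ to $J$ by $w_{-t}=(w_t)'$, and let $V_a$ be spanned by the $\epsilon_t$ with $w_t\le a$.

By Lemma \ref{lem-entry}, $m(\mscr H_a)$ is diagonal, with entries $q^{\#\{t\in J\mid w_t=a\}}$.
This is the matrix $\rho(H_aH_{a'})$.

A fixed pair $(u,w)$ lies in $\mcal O_i$ exactly when $u$ arises from $w$ by choosing $j\in J$ with $w_j=i+1$ and resetting $u_j=i$, $u_{-j}=i'$.
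The hyperplane is the one omitting $\epsilon_j$, so the weights of $T_{p_1}$ are the $x_j/x_t$ with $u_t=i$ and $t\ne j$.
For such pairs Lemma \ref{lem-entry} gives
\begin{equation}\label{Bentry}
m(\mscr B_i)_{uw}=\prod_{t\in J\setminus\{j\},\ u_t=i}\omega(x_j/x_t),
\end{equation}
and all other entries vanish.
By \eqref{limomega}, this entry is bounded, and its limit is $q^c$ with
\[
c=\sum_{t>0,\ u_t=i}\sgn(j-t)+\sum_{t>0,\ u_t=i'}\sgn(j+t).
\]
We compare this with \eqref{tensor}.
\begin{itemize}
\item If $j>0$, then $u=w^{j\downarrow}$, and the second sum is $\#\{t>0\mid u_t=i'\}$.
So $q^c$ is the $(u,w)$-entry of $\rho(H_{i'}E_i)$.
\item If $j<0$, then $u$ arises from $w$ by raising the $|j|$-th letter from $i^*$ to $i'=i^*+1$, and the first sum is $-\#\{t>0\mid u_t=i\}$.
So $q^c$ is the $(u,w)$-entry of $\rho(H_i^{-1}F_{i^*})$.
\end{itemize}
Thus $\mscr B_i$ and $\mscr H_a^{\pm1}$ lie in $\mathbf B$, and
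\[
\overline m(\mscr B_i)=\rho(B_i),\qquad \overline m(\mscr H_a)=\rho(H_aH_{a'}).
\]
These matrices satisfy the relations of $\Ub$ by Lemma \ref{lem-j}.
The Weyl group of $Sp_{2d}$ contains $-1$, so $\overline m$ is injective by Proposition \ref{prop-rigid}.
Hence the classes themselves satisfy the relations, and $\Psi$ exists.
Finally, $\overline m\circ\Psi=\rho\circ\jmath$, which gives the kernel.
\end{proof}

\subsection{The coideal structure}
Let $s\in T$ have $2k-1$ distinct eigenvalues $s_1^{\pm1},\dots,s_{k-1}^{\pm1},1$, of multiplicities $d_1,\dots,d_{k-1},2d_k$.
Put $\alpha=(1,s)$ and
\[
L=G^s=GL_{d_1}\times\dots\times GL_{d_{k-1}}\times Sp_{2d_k}.
\]
Evaluation at $\alpha$ defines a one-dimensional module $\mbb C_\alpha$ over $R(\tL)$ and over $R(\tG)$.

An $s$-fixed flag is the direct sum of its intersections with the eigenspaces.
Its part in the $s_r$-eigenspace is an arbitrary $N$-step flag, which determines the part in the $s_r^{-1}$-eigenspace.
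Its part in the $1$-eigenspace is isotropic.
Hence $\mcal F^s$ is a product of flag varieties, $\mcal M^s=T^*(\mcal F^s)$, and
\[
\mcal Z^s=\mcal Z^{\mf a}_{d_1}\times\dots\times\mcal Z^{\mf a}_{d_{k-1}}\times\mcal Z^{\mf c}_{d_k}
\]
is the Steinberg variety of the pair $(L,\mcal F^s)$.
Section 2 applies to this pair.
It gives an injective homomorphism $m_L$ on $K^{\tL}(\mcal Z^s)$, with matrices indexed by the same set $\mcal F^T$.

Let $\nu$ be the normal bundle of $\mcal F^s$ in $\mcal F$, so that $\lambda(\nu)\mu(\nu)$ is the $\lambda$-class of the normal bundle of $\mcal M^s$ in $\mcal M$.
The bundle $\nu$ is a quotient of the trivial bundle with fiber $\mf g/\mf l$.
Therefore $\lambda(\nu)\mu(\nu)$ divides
\[
D=\lambda(\mf g/\mf l)\,\mu(\mf g/\mf l)\in R(\tL).
\]
Moreover $D(\alpha)\ne0$, since $s$ fixes no nonzero vector in $\mf g/\mf l$.
Let $\iota^*$ be restriction with supports along $\mcal M^s\times\mcal M^s\to\mcal M\times\mcal M$, and define
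\[
\mathbf r:K^{\tG}(\mcal Z)\to K^{\tL}(\mcal Z^s)[D^{-1}],\qquad
\mathbf r(\xi)=\big((\lambda(\nu)\mu(\nu))^{-1}\boxtimes1\big)\otimes\iota^*\xi .
\]
This map is $R(\tG)$-linear and $D(\alpha)\neq0$, so it specializes at $\alpha$ to
\[
\mathbf r_\alpha:\mbb C_\alpha\otimes_{R(\tG)}K^{\tG}(\mcal Z)\to\mbb C_\alpha\otimes_{R(\tL)}K^{\tL}(\mcal Z^s).
\]
This is the localization map of \cite{GV93, FMX22}.

\begin{theorem}\label{thm-b}
The external product is an algebra isomorphism from
\[
\mathbf S=K^{\mbb C^*\times GL_{d_1}}(\mcal Z^{\mf a}_{d_1})\otimes_{\mbb A}\cdots\otimes_{\mbb A}
K^{\mbb C^*\times GL_{d_{k-1}}}(\mcal Z^{\mf a}_{d_{k-1}})\otimes_{\mbb A}K^{\mbb C^*\times Sp_{2d_k}}(\mcal Z^{\mf c}_{d_k})
\]
to $K^{\tL}(\mcal Z^s)$.
Composing $\mathbf r_\alpha$ with its inverse gives an algebra homomorphism
\[
\Delta^{k-1}:\mbb C_\alpha\otimes_{R(\tG)}K^{\tG}(\mcal Z)\longrightarrow\mbb C_\alpha\otimes_{R(\tL)}\mathbf S .
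\]
\end{theorem}

\begin{proof}
The $L$-orbits in $\mcal F^s\times\mcal F^s$, their closures and their stabilizers are products of those for the factors.
So the external products of adapted families form an adapted family.
By Proposition \ref{prop-lead}, the external product is therefore bijective.
It is an algebra homomorphism because $m_L$ is injective and sends an external product to the Kronecker product of the matrices.

The map $\iota^*$ does not change restrictions to fixed points, and $T_w\mcal F=T_w\mcal F^s+\nu_w$.
Hence \eqref{matrix} gives
\[
m_L(\mathbf r(\xi))_{uw}=\lambda(\nu_u)^{-1}\,m(\xi)_{uw}\,\lambda(\nu_w).
\]
So $m_L\circ\mathbf r$ is the homomorphism $m$ conjugated by a fixed diagonal matrix.
Since $m_L$ remains injective after $D$ is inverted, $\mathbf r$ is an algebra homomorphism.
So is its specialization $\mathbf r_\alpha$.
\end{proof}

\section{Flags of type B}

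The proof of Theorem \ref{thm-a} also gives its type B counterpart in \cite[Section 4]{FMX22}.
Let $V$ be an orthogonal space of dimension $2d+1$.
Define $\mcal F$, $\mcal O_i$ and $\mscr B_i$ by the same formulas as before, denote the Steinberg variety by $\mcal Z^{\mf b}$, and use $q^{v_a-\delta_{a,n+1}}$ in the definition of $\mscr H_a$.

\begin{theorem}
The assignment $e_i\mapsto\mscr B_i$, $f_i\mapsto\mscr B_{i^*}$, $h_a\mapsto\mscr H_a$ defines an algebra homomorphism
$\Ub\to K^{\mbb C^*\times O(V)}(\mcal Z^{\mf b})_{\mbb K}$.
\end{theorem}

\begin{proof}
We have $O(V)=SO(V)\times\{\pm1\}$, and $-1$ acts trivially on the varieties and sheaves involved.
So we may work with $G=SO(V)$, whose Weyl group contains $-1$.
There is one more basis vector $\epsilon_0$, with $x_0=1$ and $w_0=n+1$, and the fixed flags are again indexed by $[1,N]^d$.

The only matrix that changes is that of $\mscr B_{n+1}$.
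The fiber of $p_1$ is now the quadric of isotropic lines $\ell\subset V_{n+1}/V_n$, with tangent space $\operatorname{Hom}(\ell,\ell^\perp/\ell)$.
Thus the factor $\omega(x_j^2)$ indexed by $t=-j$ in \eqref{Bentry} is replaced by $\omega(x_j)$, indexed by $t=0$.
These two factors have the same limit, so the rest of the proof is unchanged.
\end{proof}

\begin{thebibliography}{BKLW18}

\bibitem[AH70]{AH70} M. Atiyah and F. Hirzebruch, \emph{Spin-manifolds and group actions}, in: Essays on Topology and Related Topics, Springer, 1970, 18--28.

\bibitem[BKLW18]{BKLW18} H. Bao, J. Kujawa, Y. Li and W. Wang, \emph{Geometric Schur duality of classical type}, Transform. Groups \textbf{23} (2018), 329--389.

\bibitem[BW18]{BW18} H. Bao and W. Wang, \emph{A new approach to Kazhdan--Lusztig theory of type B via quantum symmetric pairs}, Ast\'erisque \textbf{402} (2018).

\bibitem[CG97]{CG97} N. Chriss and V. Ginzburg, \emph{Representation Theory and Complex Geometry}, Birkh\"auser, 1997.

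\bibitem[FMX22]{FMX22} Z. Fan, H. Ma and H. Xiao, \emph{Equivariant K-theory approach to $\imath$-quantum groups}, Publ. Res. Inst. Math. Sci. \textbf{58} (2022), 635--668. We follow the version arXiv:1911.00851.

\bibitem[GV93]{GV93} V. Ginzburg and E. Vasserot, \emph{Langlands reciprocity for affine quantum groups of type $A_n$}, Internat. Math. Res. Notices (1993), no.~3, 67--85.

\bibitem[Le99]{Le99} G. Letzter, \emph{Symmetric pairs for quantized enveloping algebras}, J. Algebra \textbf{220} (1999), 729--767.

\bibitem[Le03]{Le03} G. Letzter, \emph{Quantum symmetric pairs and their zonal spherical functions}, Transform. Groups \textbf{8} (2003), 261--292.

\bibitem[LSX26]{LSX26} L. Luo, C. Su and Z. Xu, \emph{Affine iquantum groups and Steinberg varieties of type C, II}, arXiv:2605.09589.

\bibitem[LXY24]{LXY24} L. Luo, Z. Xu and Y. Yang, \emph{Geometric construction of Schur algebras}, arXiv:2411.18273.

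\bibitem[LXY26]{LXY26} L. Luo, Z. Xu and Y. Yang, \emph{K-theoretic construction of affine quantum Schur algebras and iquantum groups with unequal parameters}, arXiv:2606.15722.

\bibitem[O17]{O17} A. Okounkov, \emph{Lectures on K-theoretic computations in enumerative geometry}, IAS/Park City Math. Ser. \textbf{24}, Amer. Math. Soc., 2017, 251--380.

\bibitem[RTV15]{RTV15} R. Rim\'anyi, V. Tarasov and A. Varchenko, \emph{Trigonometric weight functions as K-theoretic stable envelope maps for the cotangent bundle of a flag variety}, arXiv:1411.0478.

\bibitem[SW24]{SW24} C. Su and W. Wang, \emph{Affine iquantum groups and Steinberg varieties of type C}, arXiv:2407.06865.

\bibitem[SZZ17]{SZZ17} C. Su, G. Zhao and C. Zhong, \emph{On the K-theory stable bases of the Springer resolution}, arXiv:1708.08013.

\bibitem[V98]{V98} E. Vasserot, \emph{Affine quantum groups and equivariant K-theory}, Transform. Groups \textbf{3} (1998), 269--299.

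\end{thebibliography}

\end{document}
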